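\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\IC}{IC}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Homotopy types of moduli spaces of one-dimensional sheaves]{Moduli spaces of one-dimensional sheaves on the plane are determined by their homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

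\begin{abstract}
This article concerns the topology of the moduli spaces $M(d,\chi)$ of semistable sheaves on $\PP^2$ with Hilbert polynomial $dt+\chi$, including the singular ones, for which $d$ and $\chi$ have a common factor. For $d\ge 3$, it is shown that $M(d,\chi)$ and $M(d,\chi')$ are homotopy equivalent if and only if $\chi\equiv\pm\chi' \pmod d$. This strengthens Woolf's classification of these spaces up to isomorphism \cite{Woolf}, and it removes the coprimality assumption from the topological classification of Lim--Moreira--Pi \cite{LMP}.
\end{abstract}

\maketitle

\section*{Introduction}

The study of the moduli spaces $M(d,\chi)$ of semistable one-dimensional sheaves on the complex projective plane goes back to Le Potier \cite{LP}. He showed that they are irreducible projective varieties of dimension $d^2+1$ and computed their Picard groups. Taking the support of a sheaf fibers $M(d,\chi)$ over the space of plane curves of degree $d$, and the fiber over a smooth curve is isomorphic to its Jacobian, whatever the value of $\chi$. Twisting by $\mc O(1)$ and dualizing \cite{Maican} give isomorphisms
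\[
M(d,\chi)\cong M(d,\chi+d)\cong M(d,-\chi).
\]
By computing nef cones, Woolf \cite{Woolf} proved that for $d \ge 3$ no other two of these varieties are isomorphic.

Topologically they are much harder to tell apart. Bousseau \cite{Bousseau} showed that the intersection Betti numbers of $M(d,\chi)$ depend only on $d$ and $\gcd(d,\chi)$, and Maulik--Shen \cite{MS} showed that they depend only on $d$. In the other direction, Lim--Moreira--Pi \cite{LMP} proved that if $\chi$ and $\chi'$ are both prime to $d$, then the complex cohomology rings of $M(d,\chi)$ and $M(d,\chi')$ are isomorphic only if $\chi\equiv\pm\chi' \pmod d$. Their proof compares the first relations among the tautological generators of \cite{PS}.

When $d$ and $\chi$ are not coprime, the moduli space is singular and has no universal sheaf, and its cohomology ring is not known in general. The argument of \cite{LMP} then does not apply. To our knowledge, it has remained open whether two such spaces, for instance $M(10,2)$ and $M(10,4)$, can be homotopy equivalent without being isomorphic.

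In this note we settle the question for all $d$ and $\chi$. We prove that for $d\ge 3$ the spaces $M(d,\chi)$ and $M(d,\chi')$ are homotopy equivalent if and only if $\chi\equiv\pm\chi'\pmod d$ (Theorem \ref{main}). The invariant we use is the integral homology, together with the action of $H^2$ by cap product. In the top five degrees this homology is the cohomology of the stable locus, where the singularities play no role.

Section \ref{sect background} fixes the notation and collects the results that we quote. In Section \ref{sect Brauer} we recover $\gcd(d,\chi)$ from the Brauer group of the stable locus, in analogy with the result of \cite{BBGN} for bundles on a curve. In Section \ref{sect nilpotent} we show that the class of the support morphism is singled out by its order of nilpotency. This uses a contraction found by Woolf and an intersection computation on a family of collinear subschemes. In Section \ref{sect four} we read $\chi$ off from the position of one class in the fourth integral cohomology of the stable locus. Rationally, this class is essentially one of the normalized tautological classes of \cite{PS}, and its low perversity is predicted by the $P=C$ conjecture of \cite{KPS}. The idea that integral cohomology in degree four carries a residue class of this kind appears in Markman's work on moduli spaces of sheaves on K3 surfaces \cite{Markman}. The classification is deduced in Section \ref{sect classification}.

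\section{Notation and known results} \label{sect background}

We work over $\C$ and set $S=\PP^2$. We fix integers $d\ge 3$ and $\chi$, and write
\[
m=\gcd(d,\chi),\qquad d=md_0,\qquad \chi=m\chi_0,\qquad N=\frac{d(d+3)}{2},\qquad g=\frac{(d-1)(d-2)}{2}.
\]
Let $B\cong \PP^N$ be the linear system of curves of degree $d$ and let $B^\circ\subset B$ be the locus of integral curves. Its complement has codimension $d-1$. On any variety mapping to $B$, the pullback of the hyperplane class is denoted by $h$. We will often use the fact that removing a closed subset of codimension $\ge 3$ from a smooth variety does not change $H^i(\,\cdot\,,\Z)$ for $i\le 4$.

\subsection{The moduli spaces}

Let $M=M(d,\chi)$, let $M^s\subset M$ be the stable locus, and let $\pi:M\to B$ be the Fitting support morphism. We set $M^\circ=\pi^{-1}(B^\circ)\subset M^s$. The stack of stable sheaves is a $\mathbb G_m$-gerbe over $M^s$, and the line bundles on it which descend to $M^s$ are those of weight zero.

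For a family $\mc F$ of sheaves parametrized by $T$ and a class $w\in K(S)$, set
\[
\lambda(w)=\det R\mathrm{pr}_{T*}(\mc F\otimes w)\in \Pic(T).
\]
We use the same symbol for its first Chern class. The weight of $\lambda(w)$ is
\[
\wt(w)=\rk(w)\chi+\deg(w)d,
\]
so that $\wt(K(S))=m\Z$. If $w$ is the class of a point, then $\lambda(w)=h$. We let $\Theta=-\lambda(w_1)$, where $w_1$ is a fixed class of rank $d_0$ and degree $-\chi_0$.

Let $J$ be the fiber of $\pi$ over a smooth curve $C$ and let $\theta\in H^2(J,\Z)$ be its principal polarization. For a Poincar\'e bundle normalized at a point of $C$, Grothendieck--Riemann--Roch gives
\begin{equation}\label{fiber}
\lambda(w)_{|J}=-\rk(w)\,\theta, \qquad\text{and in particular}\qquad \Theta_{|J}=d_0\theta.
\end{equation}

\begin{thm}\label{known}
\begin{enumerate}
\item $M$ is a normal irreducible projective variety of dimension $D:=d^2+1=N+g$, and $M^s$ is smooth.
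\item $M\setminus M^s$ has codimension $\ge 3$, and $\Pic(M^s)=\Z h\oplus\Z\Theta$.
\item Every fiber of $\pi$ has dimension $g$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) is in \cite{LP}. The strictly semistable locus is covered by the images of products $M(d_1,\chi_1)\times M(d_2,\chi_2)$ with $d_1+d_2=d$, and these have codimension at least $2d_1d_2-1\ge 3$. By \cite{LP}, $M$ is locally factorial and $\lambda:\ker(\wt)\to\Pic(M)$ is an isomorphism, which gives (2). Statement (3) is proved in \cite{Yuan}.
\end{proof}

Restriction in Borel--Moore homology and Poincar\'e duality give maps $H_{2D-i}(M,\Z)\to H^i(M^s,\Z)$. They turn cap product with a class $x\in H^*(M,\Z)$ into cup product with $x_{|M^s}$. Since $M\setminus M^s$ has real dimension at most $2D-6$, we have
\begin{equation}\label{PD}
H_{2D-i}(M,\Z)\cong H^i(M^s,\Z)\qquad\text{for } i\le 4 .
\end{equation}

\subsection{The perverse filtration}

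Let $Y$ be a smooth variety with a projective morphism $q$ to an open subset $U$ of a projective space of dimension $n$. By the decomposition theorem \cite{BBD}, $Rq_*\Q\cong\bigoplus_i K_i[-i]$, where each $K_i[n]$ is a semisimple perverse sheaf. The perverse filtration
\[
P_iH^k(Y,\Q)=\bigoplus_{l\le i}H^{k-l}(U,K_l)
\]
does not depend on the decomposition. It is preserved by restriction to open subsets of $U$ and by pullback along morphisms over $U$. If $U=\PP^n$, then by the hard Lefschetz theorem \cite{BBD,dCM}
\begin{equation}\label{HL}
h^{n-k}:H^k(\PP^n,K_i)\longrightarrow H^{2n-k}(\PP^n,K_i)\quad\text{is an isomorphism for } k\le n.
\end{equation}

Let $V$ be the local system with fiber $H^1(C,\Q)$ on the locus of smooth curves in $B$. Its monodromy is Zariski dense in the symplectic group \cite{Beauville}. We normalize intersection complexes so that they are generically in degree $0$. By the support theorem of Maulik--Shen \cite{MS}, over $B^\circ$ we have
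\begin{equation}\label{support}
R\pi_*\Q_{M^\circ}\cong\bigoplus_{i=0}^{2g}\IC(\textstyle\bigwedge^iV)[-i].
\end{equation}

\subsection{Relative Hilbert schemes}

For $n\ge 1$ let
\[
T_n=\{(C,Z)\,|\,Z\subset C\}\subset B\times S^{[n]} .
\]
The ideal $I_{Z/C}\subset\mc O_C$ has Euler characteristic $1-g-n$. Suppose that $\chi=1-g-n+kd$ for some $k\in\Z$. Then the sheaves $I_{Z/C}(k)$ form a family on $T_n$, which over $B^\circ$ defines a morphism to $M^\circ$. For $w\in K(S)$ let $w^{[n]}\in K(S^{[n]})$ be the associated tautological class. For this family,
\begin{equation}\label{lambdaT}
\lambda(w)=\chi(S,w(k-d))\,h-c_1\big(w(k)^{[n]}\big).
\end{equation}
Let $W_n\subset S^{[n]}$ be the open subset where $H^1(I_Z(d))=0$. For $n\le N$ it is non-empty, and the part $T_n'$ of $T_n$ lying over it is a $\PP^{N-n}$-bundle. For $n\le d+1$ we have $W_n=S^{[n]}$.

\begin{lemma}\label{lemT}
\begin{enumerate}
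\item The fibers of $T_n\to B$ have dimension $\le n$, and $T_n$ is irreducible of dimension $N+n$.
\item If $2\le n\le N$, then $S^{[n]}\setminus W_n$ has codimension $\ge2$ and $\lambda:K(S)\to\Pic(T'_n)$ is an isomorphism.
\item If $n<d/2$, then $I_{Z/C}$ is stable for every $(C,Z)\in T_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subschemes of $S$ of length $l$ supported at a given point form a family of dimension $l-1$ \cite{Briancon}. Stratifying a fiber by the multiplicities of the support gives the first claim. Since $T_n$ is the zero locus of a section of a bundle of rank $n$, each of its components has dimension $\ge N+n$ and hence dominates $B$. The general fiber $\Sym^nC$ is irreducible, so there is only one component.

(2) A divisor in $S^{[n]}\setminus W_n$ would have a preimage of dimension $\ge N+n$ in $T_n$, contradicting (1). By \cite{Fogarty}, $\Pic(S^{[n]})$ is freely generated by the classes $c_1(w^{[n]})$, where $w$ is the structure sheaf of $S$ or of a line. If $w$ is the class of a point, then $c_1(w^{[n]})=0$. The claim now follows from \eqref{lambdaT}.

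(3) A subsheaf of $\mc O_C$ of multiplicity $0<d'<d$ is contained in $\mc O_{C'}(d'-d)$ for a subcurve $C'$ of degree $d'$. Its slope is therefore at most $\frac{3-d}{2}-\frac{d-d'}{2}$. This is less than the slope $\frac{3-d}{2}-\frac nd$ of $I_{Z/C}$.
\end{proof}

Since $2(1-g)\equiv0\pmod d$, there is a unique integer $e$ such that
\begin{equation}\label{defe}
0\le e\le d/2,\qquad \chi\equiv\pm(1-g-e)\pmod d .
\end{equation}
Thus $M\cong M(d,1-g-e)$, and our task is to show that $e$ is a homotopy invariant.

\section{The Brauer group of the stable locus} \label{sect Brauer}

In this section we compute the second cohomology of $M^s$ and the torsion of its third cohomology.

\begin{prop}\label{Brauer}
We have $H^2(M^s,\Z)=\Z h\oplus\Z\Theta$ and $H^3(M^s,\Z)_{\mathrm{tors}}\cong\Br(M^s)\cong\Z/m$.
\end{prop}

\begin{proof}
After twisting, we may assume that $\chi=1-g-n$ with $g<n\le g+d$. In particular $2\le n\le N$. Let $T$ be the part of $T_n'$ lying over $B^\circ$. By Lemma \ref{lemT}, $T$ is the complement of a subset of codimension $\ge 2$ in a projective bundle over $W_n$, and $W_n$ is the complement of a subset of codimension $\ge2$ in the smooth projective rational variety $S^{[n]}$. Hence $\Pic(T)=\lambda(K(S))$, and $\Br(T)=0$ by purity.

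Since $H^1(I_Z(d))=H^1(I_{Z/C}(d))$, the variety $T$ is the full preimage of an open subset of $M^\circ$. Its fiber over a sheaf $F$ supported on $C$ is the space of lines in $\Hom(F,\mc O_C)$, which for general $F$ has dimension $n-g\ge1$. The generic fiber $X$ of $T\to M^s$ is thus a Severi--Brauer variety. Up to sign, its class is the class $\alpha\in\Br(M^s)$ of the gerbe of stable sheaves.

We use two standard facts \cite[\S 5.4]{GS}. First, the kernel of $\Br(\C(M))\to\Br(\C(T))$ is generated by the class of $X$. The group $\Br(M^s)$ injects into $\Br(\C(M))$ and maps to $\Br(T)=0$, so it is generated by $\alpha$. Second, the order of $\alpha$ is the index of $\Pic(X)$ in the Picard group $\Z$ of the geometric generic fiber. The map $\Pic(T)\to\Pic(X)$ is onto and $\lambda(w)$ has degree $-\wt(w)$ on the fibers, so this index is $m$.

Finally, for every $k \ge 1$ consider the Kummer sequence
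\[
0\to\Pic(M^s)/k\to H^2(M^s,\Z/k)\to\Br(M^s)[k]\to0 .
\]
Torsion classes in $H^2(M^s,\Z)$ come from torsion line bundles, so this group is free by Theorem \ref{known}(2). The sequence shows that $\Pic(M^s)$ is a saturated subgroup of it, which has full rank because $\Br(M^s)$ is finite. So $H^2(M^s,\Z)=\Pic(M^s)$, and the sequence then identifies $\Br(M^s)[k]$ with $H^3(M^s,\Z)[k]$.
\end{proof}

\section{Nilpotent classes of degree two} \label{sect nilpotent}

Throughout this section $\chi=1-g-e$ with $2\le e<d/2$. By Lemma \ref{lemT}(3), the projective bundle $T_e\to S^{[e]}$ maps to $M^s$. We use it to prove that $h$ is characterized by the relation $h^{N+1}=0$.

\begin{thm}\label{nilpotent}
If $x\in H^2(M,\Q)$ satisfies $x^{N+1}=0$, then $x_{|M^s}$ is a multiple of $h$.
\end{thm}

The proof requires two lemmas. The first one is part of Woolf's description of the nef cone \cite{Woolf}, and we include the argument for the case that we need.

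\begin{lemma}\label{contraction}
There is a class $L\in H^2(M,\Q)$ with $L^D\neq0$ which vanishes on the fibers of $T_e\to S^{[e]}$.
\end{lemma}

\begin{proof}
We use the Bridgeland stability conditions $\sigma_{s,t}$ on $\PP^2$ and the following facts from \cite[\S\S5--8]{ABCH} and \cite{BMW}. The moduli spaces of $\sigma_{s,t}$-semistable objects are projective. The walls for our class are semicircles with center $s_0=-d/2-e/d$, and above all of them $\sigma_{s,t}$-stability agrees with the stability of sheaves. A destabilizing sequence remains exact in the heart along its whole wall.

Set $t_0=d/2-e/d$, so that $2t_0>d-1$. Let $F$ be a semistable sheaf which is $\sigma_{s_0,t}$-semistable for some $t\ge t_0$. Its subobjects of rank zero are subsheaves. Suppose that $E$ is a subobject of the same phase and of rank $r>0$. Then $E$ is a sheaf and $E/\mathrm{torsion}$ has slope $\ge s_0+t$, while $K=\ker(E\to F)$ is torsion free of rank $r$ and slope $\le s_0-t$. Hence
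\[
d\ge\deg E-\deg K\ge 2rt+\deg(E_{\mathrm{tors}})>r(d-1)+\deg(E_{\mathrm{tors}}).
\]
The torsion of $E$ embeds in the pure sheaf $F$. It follows that $E=I_W(k)$ is torsion free of rank one and that $\deg K=k-d$. The inequalities $k\ge s_0+t>-1$ and $k-d\le s_0-t\le-d$ force $k=0$ and $t=t_0$. The equality of phases then says that $W$ has length $(s_0^2-t_0^2)/2=e$.

So no semistable sheaf is destabilized before $t_0$, and there is a morphism from $M$ to the moduli space of $\sigma_{s_0,t_0}$-semistable objects. A line bundle of degree $-e$ on a smooth curve $C$ which receives a non-zero map from $I_W$ is of the form $\mc O_C(-W)$. Since $e<g$, the general point of $M$ is therefore $\sigma_{s_0,t_0}$-stable, and the morphism is generically injective. On the other hand, $I_{Z/C}$ is S-equivalent to $I_Z\oplus\mc O(-d)[1]$, so the fibers of $T_e\to S^{[e]}$ are contracted. We let $L$ be the pullback of an ample class.
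\end{proof}

Next we compute intersection numbers over the locus of collinear subschemes. Set
\[
f=d-e,\qquad j=f-e .
\]
Let $\eta$ be the hyperplane class of the dual plane, and let $U_k$ be the bundle on the dual plane with fiber $H^0(\mc O_\ell(k))$ at a line $\ell$. Let $\Lambda$ be the bundle of lines in $U_e$, with tautological subbundle $\mc O(-\zeta)$. It parametrizes pairs $Z\subset\ell$ with $Z$ of length $e$, so it maps to $S^{[e]}$. The variety $R=T_e\times_{S^{[e]}}\Lambda$ is smooth and projective of dimension $N+2$. On it we define
\[
\sigma=\zeta+\tfrac e2\eta,\qquad \tau=h+\tfrac d2\eta-\sigma .
\]
For $k\ge e$ the pullback of $\mc O(k)^{[e]}$ to $\Lambda$ is $U_k/U_{k-e}(-\zeta)$. By linearity in $k$, it follows that for all $k$
\begin{equation}\label{c1Lambda}
c_1\big(\mc O(k)^{[e]}\big)=(k-e+1)\sigma+\tfrac{ek}{2}\eta .
\end{equation}

\begin{lemma}\label{integrals}
Let $x=yh+b\sigma+a\tau$ with $y,a,b\in\Q$. Set $p=y+a$, $q=y+b$, $s=b-a$, and
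\[
\mu_k=\Res_{z=0}\frac{(p+sz)^k}{z^{e+1}(1-z)^{f+1}} .
\]
Then for $k\ge1$
\begin{equation}\label{recursion}
(k-d)\mu_{k+1}=\big(k(p+q)-eq-fp\big)\mu_k-kpq\,\mu_{k-1}.
\end{equation}
Moreover,
\begin{equation}\label{first}
\int_Rx^{N+1}\eta=\tfrac d2(N+1)(\mu_{N+1}-y\mu_N),
\end{equation}
and for $2\le k\le N+2$
\begin{equation}\label{second}
\begin{aligned}
\frac8k\int_Rx^kh^{N+2-k}={}&d^2(k-1)(\mu_k-2y\mu_{k-1}+y^2\mu_{k-2})-(d+2)\big((eq+fp)\mu_{k-1}-d\mu_k\big)\\
&-(k-1)s\big(j\mu_{k-1}+(eq-fp)\mu_{k-2}\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $X=p+sz$ and $\omega=z^{-e-1}(1-z)^{-f-1}$. Note that
\begin{equation}\label{subst}
sz=X-p,\qquad s(1-z)=q-X.
\end{equation}
The derivative of $sX^kz(1-z)\omega$ has no residue, and by \eqref{subst} this is \eqref{recursion}.

Since $c(U_1)=1+\eta+\eta^2$, the Chern roots of $U_k=\Sym^kU_1$ are $\frac k2\eta+(i-\frac k2)\epsilon$ for $0\le i\le k$, where $\epsilon^2=-3\eta^2$. With $n_k=k(k+1)(k+2)$ we have
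\[
Q_k(z):=\prod_{i=0}^k\big(z+(i-\tfrac k2)\epsilon\big)=z^{k+1}\Big(1+\frac{n_k\eta^2}{8z^2}\Big).
\]
Pushforward from $\Lambda$ to the dual plane consists in dividing by $Q_e(\sigma)$ and taking the residue at $\sigma=0$. Integration over $B$ consists in dividing by $h^{N+1}$ and taking the coefficient of $h^{-1}$. The class of $R$ in $B\times\Lambda$ is
\[
c_e\big(\mc O(d)^{[e]}\otimes\mc O(h)\big)=Q_d(\sigma+\tau)/Q_f(\tau),
\]
expanded in decreasing powers of $h$.

As $\eta$ is nilpotent, we may use $h+\frac d2\eta=\sigma+\tau$ as the variable in place of $h$. By homogeneity we may then set it equal to $1$. Thus, for a form $G$ of degree $N+2$, the integral $\int_RG(h,\sigma,\eta)$ is the coefficient of $\eta^2$ in
\[
\Res_{z=0}\ \frac{G(1-\frac d2\eta,\,z,\,\eta)}{(1-\frac d2\eta)^{N+1}}\Big(1-\frac{\eta^2}{8}A\Big)\omega,\qquad\text{where}\quad A=\frac{n_e}{z^2}+\frac{n_f}{(1-z)^2}-n_d .
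\]
Under this substitution $x$ becomes $X-\frac d2y\eta$. This gives \eqref{first}, as well as
\[
8\int_Rx^kh^{N+2-k}=d^2k(k-1)(\mu_k-2y\mu_{k-1}+y^2\mu_{k-2})-\Res_{z=0}X^kA\omega .
\]
Direct differentiation shows that
\[
A\omega=\big((e(1-z)+fz)\,\omega\big)''-(d+2)\big((e(1-z)-fz)\,\omega\big)' .
\]
Integrating by parts and using \eqref{subst}, we obtain \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotent}]
By Proposition \ref{Brauer}, $x_{|M^s}=\lambda(w)$ for some $w\in K(S)\otimes\Q$ of weight zero. Suppose that this class is not a multiple of $h$. Then $\rk(w)\ne0$ and
\[
\frac{\deg w}{\rk w}=-\frac\chi d=\frac{d-3}{2}+\frac ed .
\]
By \eqref{lambdaT} and \eqref{c1Lambda}, the pullback of $x$ to $R$ is $yh+b\sigma+a\tau$, with $y\in\Q$ and
\[
a=te\big(d(d-2)-j\big),\qquad b=tf\big(d(d-2)+j\big)
\]
for some $t\neq0$. We use the notation of Lemma \ref{integrals} and set $c_\pm=eb\pm fa$. Then
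\begin{equation}\label{values}
s=tjd(d-1),\qquad c_+=2tef\,d(d-2),\qquad c_-=2tef\,j .
\end{equation}

We first show that $p\ne0$. The number $p$ is the degree of $x$ on a line in a fiber of $T_e\to S^{[e]}$. The classes in $H^2(M^s,\Q)$ of degree zero on such a line form a one-dimensional space. So if $p=0$, then by \eqref{PD} the class $[M]\cap x$ is a non-zero multiple of $[M]\cap L$, with $L$ as in Lemma \ref{contraction}. Cap products with $x$ and with $L$ commute, so $[M]\cap x^D$ is a non-zero multiple of $[M]\cap L^D \ne 0$. This contradicts $x^{N+1}=0$.

By \eqref{first} we have $\mu_{N+1}=y\mu_N$. We claim that $\mu_N\ne0$. If $q=0$, then $\mu_N=\pm p^N\binom{N-f-1}{e}\neq0$. If $q\ne0$ and $\mu_N=0$, then $\mu_{N+1}=0$ as well, and descending induction with \eqref{recursion} gives $\mu_0=0$. This is absurd, since $\mu_0=\binom de$.

Set $\nu_k=\mu_k/\mu_N$, so that $\nu_N=1$ and $\nu_{N+1}=y$. Note that $eq+fp=dy+c_+$ and $eq-fp=c_--jy$. The recursion \eqref{recursion} for $k=N+1$ and $k=N$ gives
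\begin{equation}\label{nu}
(N+1-d)(\nu_{N+2}-y^2)=-(N+1)ab-c_+y,\qquad Npq\,\nu_{N-1}=N(y+a+b)-c_+ .
\end{equation}
The left hand side of \eqref{second} vanishes for $k=N+2$ and for $k=N+1$. For $k=N+2$ this reads
\[
\big(d^2(N+1)+d(d+2)\big)(\nu_{N+2}-y^2)=(d+2)c_+y+(N+1)sc_- .
\]
Since $2(N+1)=(d+1)(d+2)$, the first factor on the left equals $d(d+2)(N+1-d)$. Using \eqref{nu} and dividing by $N+1$, we find
\[
E_1:=d(d+2)ab+sc_-+2c_+y=0 .
\]
For $k=N+1$ we multiply \eqref{second} by $-pq$ and use \eqref{nu}. We find
\[
E_2:=pq\big(d^2Ny+(d+2)c_++Njs\big)-\big(N(y+a+b)-c_+\big)\big(d^2y^2+jsy-sc_-\big)=0 .
\]

To eliminate $y$ we use the polynomial identity
\begin{equation}\label{elimination}
2c_+E_2-\big((d^2+d+2)c_+y+c_+(a+b+js)+2dsc_-\big)E_1=s^2(d^2c_-^2-c_+^2).
\end{equation}
It is checked by writing $u=a+b$, $v=ab$, $c=c_+$ and substituting
\[
pq=y^2+uy+v,\qquad sc_-=cu-2dv,\qquad js=du-2c,\qquad s^2=u^2-4v,\qquad 2N=d(d+3).
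\]
The terms involving $y$ cancel, and both sides become $(d^2-1)c^2u^2-4d^3cuv+4c^2v+4d^4v^2$.

Since $E_1=E_2=0$ and $s\neq0$, we get $d^2c_-^2=c_+^2$. By \eqref{values} this means that $j=d-2$, that is, $e=1$. This contradicts our assumption.
\end{proof}

\section{The fourth integral cohomology of the stable locus} \label{sect four}

In this section we assume that $d\ge5$. We construct a class $\xi\in H^4(M^s,\Z)$ and show how it records $\chi$. Fix $w_0\in K(S)$ of weight $m$ and let $r=\rk(w_0)$, so that
\begin{equation}\label{inverse}
r\chi_0\equiv1\pmod{d_0}.
\end{equation}

Let $\Gamma\subset\Pi\subset B$ be a general flag consisting of a line and a plane, and let $o\in S$ be a base point of the pencil $\Gamma$. Let $B^+\subset B^\circ$ be obtained by removing the curves that are singular at $o$. Then $B\setminus B^+$ has codimension $3$ and $\Pi\subset B^+$. By Theorem \ref{known}(3), the varieties $M^s$, $M^\circ$ and $M^+=\pi^{-1}(B^+)$ have the same cohomology in degrees $\le4$.

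Let $\iota:M_o\to M^+$ be the divisor, of class $h$, of sheaves whose support contains $o$. The fibers at $o$ of these sheaves form a line bundle $\mc U$ of weight one on the gerbe over $M_o$. Hence $\mc N=\lambda(w_0)\otimes\mc U^{-m}$ descends to $M_o$. We define
\[
\xi=\iota_*c_1(\mc N)\in H^4(M^+,\Z)=H^4(M^s,\Z).
\]

\begin{lemma}\label{saturated}
The classes $\xi$, $h\Theta$, $h^2$ form a basis of a saturated subgroup of $H^4(M^s,\Z)/\mathrm{torsion}$.
\end{lemma}

\begin{proof}
Choose $2\le n\le d+1$ with $\chi\equiv1-g-n\pmod d$. By Lemma \ref{lemT}(1), the complement in $T_n$ of the part lying over $B^+$ has codimension $\ge3$. So there is a pullback map
\[
H^4(M^s,\Z)\longrightarrow H^4(T_n,\Z)=H^4(S^{[n]},\Z)\oplus h\cdot H^2(T_n,\Z).
\]
The cohomology of $S^{[n]}$ is torsion free and algebraic \cite{ES}. By Lemma \ref{lemT}(2), the second summand is identified with $K(S)$ via $w\mapsto h\lambda(w)$. Let $\rho:H^4(M^s,\Z)\to K(S)$ be the resulting homomorphism.

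The derived restriction of the family to the point $o$ has class
\[
P=[\mc O]-[\mc O(-h)]-\mc O_o^{[n]}\in K(T_n),
\]
so $c_2(P)-h^2$ is pulled back from $S^{[n]}$. Over $B^+$ we have $P=\iota_*\mc U$, and hence $\iota_*c_1(\mc U)=h^2-c_2(P)$. The pullback of $\xi$ is therefore $h\lambda(w_0)+m(c_2(P)-h^2)$, and $\rho(\xi)=w_0$. Moreover $\rho(h\Theta)=-w_1$ and $\rho(h^2)=[\mc O_o]$. The last two classes form a basis of $\ker(\wt)$, and $\wt(w_0)$ generates the image of $\wt$. So $\rho$ maps the three classes to a basis of $K(S)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{killed}
There is $\beta\in\Q$ such that the class
\[
\xi_0=\xi+\frac r{d_0}\,h\Theta+\beta h^2,
\]
viewed in $H_{2D-4}(M,\Q)$ via \eqref{PD}, satisfies $\xi_0\cap h^{N-2}=0$.
\end{lemma}

\begin{proof}
Let $M_\Gamma\subset M_\Pi$ be the preimages of $\Gamma\subset\Pi$. They are smooth projective subvarieties of $M^+$, and $M_o\cap M_\Pi=M_\Gamma$. The class $\xi_0\cap h^{N-2}$ is the image in $H_*(M,\Q)$ of the Poincar\'e dual of $\xi_{0|M_\Pi}$. It is thus enough to choose $\beta$ so that this restriction vanishes.

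Since the flag is general, \eqref{support} restricts to the corresponding decompositions over $\Pi$ and $\Gamma$. By \eqref{fiber}, the class $\gamma=c_1(\mc N)+\frac r{d_0}\Theta\in H^2(M_\Gamma,\Q)$ vanishes on a smooth fiber, so it lies in $P_1H^2(M_\Gamma,\Q)$. The Gysin map of $\Gamma\subset\Pi$ respects the direct sum \eqref{support}. Hence
\[
\Big(\xi+\frac r{d_0}h\Theta\Big)_{|M_\Pi}=\iota_*\gamma\ \in\ P_1H^4(M_\Pi,\Q)=\Q h^2\oplus H^3(\Pi,\IC(V)).
\]
The universal curve over $\Pi$ is a smooth ample divisor in $\Pi\times S$, so it has $b_4=b_2=2$. By the decomposition theorem its fourth cohomology contains $H^4(\Pi,\Q)\oplus H^3(\Pi,\IC(V))\oplus H^2(\Pi,\Q)$. It follows that $H^3(\Pi,\IC(V))=0$, and so $\iota_*\gamma$ is a multiple of $h^2$.
\end{proof}

The main result of this section is a converse to Lemma \ref{killed}.

\begin{prop}\label{kernel}
Assume either that $m=1$, or that $\chi=1-g-e$ with $3\le e<d/2$. If $z\in H^4(M^s,\Q)$ satisfies $z\,h^{N-2}=0$ in $H^*(M^s,\Q)$, then $z\in\Q\xi_0\oplus\Q h^2$.
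\end{prop}

\begin{proof}
We claim that $z\in P_1H^4(M^\circ,\Q)$. Set $Y=M$ in the first case and $Y=T_e$ in the second. In both cases $Y$ is smooth and projective, with a morphism $\varphi:Y\to M^s$ over $B$. Let $K_i$ be the summands of the direct image of $\Q_Y$ on $B$. By \eqref{HL}, multiplication by $h^{N-2}$ is injective on $H^{4-i}(B,K_i)$ for $i\ge2$. Hence $\varphi^*z\in P_1H^4(Y,\Q)$. This proves the claim in the first case.

In the second case, it is enough to show that over $B^\circ$ the map $\varphi^*$ is injective on the graded pieces $H^{4-i}(B^\circ,\IC(\bigwedge^iV))$ for $i=2,3,4$. Over a smooth curve $C$, the morphism $\varphi$ is an Abel--Jacobi map $\Sym^eC\to J$. It is injective on $H^i(J,\Q)$ for $i\le e$. So for $i\le3$ the morphism $\IC(\bigwedge^iV)\to K_{i|B^\circ}$ is generically injective, and by semisimplicity it is split injective. For $i=4$, the graded piece is the space of monodromy invariants in $\bigwedge^4V$. This space is spanned by $\theta^2$, whose pullback to $\Sym^eC$ is not zero. The claim follows.

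The universal curve $T_1$ is a projective bundle over $S$, with $b_4=3$, and the part of it lying over $B^\circ$ has the same $b_4$. The fourth cohomology of that part contains
\[
H^4(B^\circ,\Q)\oplus H^3(B^\circ,\IC(V))\oplus H^2(B^\circ,\Q).
\]
The first two summands make up $P_1H^4(M^\circ,\Q)$, which therefore has dimension at most $2$. It contains $h^2$. It also contains $\xi_0$, by Lemma \ref{killed} and the claim. These two classes are independent by Lemma \ref{saturated}, so they span it.
\end{proof}

\section{Classification up to homotopy} \label{sect classification}

We now combine the results of the previous three sections.

\begin{thm}\label{main}
Let $d,d'\ge3$ and let $\chi,\chi'$ be arbitrary integers. The following are equivalent:
\begin{enumerate}
\item $d=d'$ and $\chi\equiv\pm\chi'\pmod d$;
\item $M(d,\chi)$ and $M(d',\chi')$ are isomorphic;
\item $M(d,\chi)$ and $M(d',\chi')$ are homotopy equivalent.
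\end{enumerate}
In particular, for fixed $d$ the spaces $M(d,\chi)$ have exactly $\lfloor d/2\rfloor+1$ homotopy types.
\end{thm}

\begin{proof}
Only the implication from (3) to (1) requires a proof. Let $\psi:M=M(d,\chi)\to M'=M(d',\chi')$ be a homotopy equivalence. We put a prime on all the objects attached to $M'$. Comparing the top homology groups gives $d=d'$. By \eqref{PD}, the inverse of $\psi_*$ induces isomorphisms
\[
\Psi:H^i(M'^s,\Z)\longrightarrow H^i(M^s,\Z),\qquad i\le4 .
\]
Taking $i=3$, Proposition \ref{Brauer} shows that $m=m'$. If $d_0\le2$, then $m$ determines $\chi$ modulo $d$ and we are done.

Assume that $d_0\ge3$. By \eqref{defe} we may take $\chi=1-g-e$ and $\chi'=1-g-e'$. Neither $2\chi$ nor $2\chi'$ is divisible by $d$, so $0<e,e'<d/2$. Suppose for a contradiction that $e\ne e'$, say $e>e'$. Since $m$ divides $e-e'$, we have $e\ge m+1$. In particular $d\ge5$, and both Theorem \ref{nilpotent} and Proposition \ref{kernel} apply to $M$.

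Let $x=\psi^*h'\in H^2(M,\Z)$. Then $x^{N+1}=0$, and $\psi_*^{-1}$ turns cap product with $h'$ into cap product with $x$. The class $x_{|M^s}=\pm\Psi(h')$ is primitive, so Theorem \ref{nilpotent} gives $x_{|M^s}=\pm h$. By Proposition \ref{Brauer} it follows that
\begin{equation}\label{degree two}
\Psi(h'^2)=\pm h^2,\qquad \Psi(h'\Theta')\in\pm h\Theta+\Z h^2 .
\end{equation}

By Lemma \ref{killed} for $M'$, we have $\xi_0'\cap h'^{N-2}=0$ in $H_*(M',\Q)$. We apply $\psi_*^{-1}$ and restrict to $M^s$. This gives $\Psi(\xi_0')\,h^{N-2}=0$, so by Proposition \ref{kernel}
\begin{equation}\label{line}
\Psi(\xi_0')\in\Q\xi_0\oplus\Q h^2 .
\end{equation}
By \eqref{degree two} and \eqref{line}, $\Psi$ maps the rational span of $\xi',h'\Theta',h'^2$ onto that of $\xi,h\Theta,h^2$. By Lemma \ref{saturated}, applied to both spaces, the same holds for their integral spans modulo torsion. Hence
\[
\Psi(\xi')\in\pm\xi+\Z h\Theta+\Z h^2 ,
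\]
and so, for some integer $k$,
\[
\pm\Psi(\xi_0')\in\xi+\Big(k\pm\frac{r'}{d_0}\Big)h\Theta+\Q h^2 .
\]
Comparing with \eqref{line}, we get $r\equiv\pm r'\pmod{d_0}$. By \eqref{inverse} this gives $\chi_0\equiv\pm\chi_0'\pmod{d_0}$, that is, $\chi\equiv\pm\chi'\pmod d$. Thus $e=e'$, which is the desired contradiction.
\end{proof}

\begin{rem}
For $d=1$ and $d=2$ the moduli spaces are $\PP^2$ and $\PP^5$, for every $\chi$ \cite{LP}. So the equivalence of (2) and (3) holds with no restriction on the degree.
\end{rem}

\begin{rem}
Integral coefficients are essential in our argument. In the coprime case it gives a new proof of the topological statement of \cite{LMP}, but not of their stronger result on complex cohomology rings. We do not know whether the singular spaces $M(d,\chi)$ are distinguished by their rational homotopy types.
\end{rem}

\end{document}
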